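\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ds}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the robustness threshold\\ for random $k$-cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A $k$-core is a graph in which all degrees are at least $k$. Take a
  uniformly random $k$-core with $n$ vertices and $m$ edges, where
  $k\geq3$, delete a random edge, and then keep deleting vertices of
  degree less than $k$. Sato proved that this destroys the whole graph
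  with probability bounded away from zero when the average degree stays
  below a constant $c_k'$, and only a few vertices when it is
  sufficiently far above $c_k'$. We give a short proof of the full
  theorem. It rests on one inequality, which bounds the probability
  that exactly $s$ edges survive by two tail probabilities for sums of
  independent variables. The proof also gives the limiting probability
  of total collapse, and it covers average degrees tending to $c_k'$ at
  any rate.
\end{abstract}

\section{Introduction}

If we remove vertices of degree less than $k$ from a graph for as long
as there are any, what remains is its $k$-core, the largest subgraph
whose degrees are all at least $k$. Bollob\'as~\cite{Bollobas}
introduced this object to the theory of random graphs, and Pittel,
Spencer and Wormald~\cite{PSW} found the density at which $G(n,m)$
acquires a nonempty $k$-core. Their theorem now has several other
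proofs, including those of Cain and Wormald~\cite{CW}, Kim~\cite{Kim},
Janson and Luczak~\cite{JL} and Riordan~\cite{Riordan}.

Sato~\cite{Sato} asked how much of a random $k$-core is lost when one
edge is removed, and showed that the answer changes at an explicit
average degree $c_k'$. At first the damage spreads through the vertices
of degree exactly $k$, like a branching process that is critical at
$c_k'$. Goltsev, Dorogovtsev and Mendes~\cite{GDM} studied these
`corona clusters' in the physics literature, and Lelarge~\cite{Lelarge}
proved a related criterion for a single seed to start a cascade of
linear size in threshold models. The main difficulty in Sato's theorem
is to show that a cascade that does not stop almost at once removes
every vertex. In~\cite{Sato} this is done in three stages: a coupling
with a random walk for a linear number of steps, two applications of the
differential equation method, and a lemma from~\cite{JL} that excludes
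small cores. A further coupling, based on McKay's estimates for subgraph
probabilities and the Erd\H{o}s--Gallai theorem, carries the positive
probability of collapse from multigraphs to simple graphs.

We replace the three stages by a union bound. In the pairing model, the
probability that exactly $s$ of the $m$ edges survive is at most
\[
  \PP\bigl(\Bin(m,p^2)\leq s\bigr)+\PP\bigl(H(p)\geq 2s\bigr)
\]
for every $p\in[0,1]$, where $H(p)$ is a sum of independent variables,
one for each vertex (Lemma~\ref{lem:key}). Below $c_k'$, one choice of
$p$ makes this exponentially small in $\min\{s,m-s\}$, and another makes
it $o(1)$ for each fixed $s\geq1$. The branching process is therefore
needed for only a bounded number of steps, and no rate of convergence is
needed anywhere. The passage to simple graphs takes a few lines, because
exposing a bounded number of edges does not change the limiting
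probability of simplicity. The classical formula for that probability is
the only result on random graphs that we quote without proof.

The multigraph models, the deletion procedure and its random walk are
those of~\cite{Sato}. The random labels in the proof of
Lemma~\ref{lem:key} are Kim's cut-off line algorithm~\cite{Kim}, which
is equivalent to the continuous-time process of Janson and
Luczak~\cite{JL}. The comparison of $H(p)$ with $2mp^2$ and the
calculation~\eqref{eq:logder} also appear in~\cite{JL}. There the
comparison has an error $o(n)$, which hides both the beginning and the
end of our cascade. What we add is a non-asymptotic form of it that is
strong enough at both ends.

\section{Main results}

Fix an integer $k\geq3$. Let $G(k,n,m)$ be uniformly distributed over
the simple graphs on $[n]$ with $m=m(n)$ edges and minimum degree at
least $k$, and put $c=2m/n\geq k$. For a graph or multigraph $G$, let
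$W(G)$ be the number of vertices of $G$ outside the $k$-core of $G-e$,
where $e$ is a uniformly random edge. Limits are taken as $n\to\infty$,
possibly along a subsequence, and a.a.s.\ means with probability tending
to $1$.

Write $f_k(x)=\sum_{j\geq k}x^j/j!$. Let $\mu_k$ be the point where
$xe^x/f_{k-1}(x)$ attains its minimum over $x>0$ (we check below that it
is unique), and set $c_k'=\mu_kf_{k-1}(\mu_k)/f_k(\mu_k)$.

\begin{thm}[Sato~\cite{Sato}]
  \label{thm:main}
  Let $W=W(G(k,n,m))$.
  \begin{itemize}
  \item[(i)] If $c\to k$, then a.a.s.\ $W=n$.
  \item[(ii)] If $k+\eps\leq c\leq c_k'-\eps$ for a fixed $\eps>0$, then
    $\PP(W=n)$ is bounded away from zero, and for each $h(n)\to\infty$,
    a.a.s.\ either $W\leq h(n)$ or $W=n$.
  \item[(iii)] If $c_k'+\psi(n)\leq c\leq C_0$, where $C_0$ is a constant
    and $\psi(n)=\omega(n^{-1/4})$ is positive, then
    $\PP(W\geq h(n))\to0$ for each $h(n)=\omega(\psi(n)^{-1})$.
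  \end{itemize}
\end{thm}

We obtain the three parts from a single limit theorem. For $\lambda>0$,
consider the truncated Poisson distribution
\[
  \pi_j=\frac{\lambda^j}{j!\,f_k(\lambda)}\quad(j\geq k),
  \qquad\text{with mean}\quad
  g(\lambda)=\frac{\lambda f_{k-1}(\lambda)}{f_k(\lambda)} .
\]
For $\lambda=0$ take the limiting values $\pi_k=1$ and $g(0)=k$. The
variance is $\lambda g'(\lambda)$, and $g(\lambda)\geq\lambda$, so $g$ is
an increasing bijection from $[0,\infty)$ to $[k,\infty)$. The function
\[
  q(\lambda)=\frac{k\pi_k}{g(\lambda)}
  =\Bigl(\sum_{i\geq0}\frac{(k-1)!\,\lambda^i}{(k-1+i)!}\Bigr)^{-1}
\]
decreases strictly from $1$ to $0$. The Poisson tail
$Q(x)=\PP(\Po(x)\geq k-1)=e^{-x}f_{k-1}(x)$ has derivative
$e^{-x}x^{k-2}/(k-2)!$, and so
\begin{equation}
  \label{eq:logder}
  \frac{xQ'(x)}{Q(x)}=(k-1)q(x).
\end{equation}
Hence $x/Q(x)$ has a unique minimum point $\mu_k$, determined by
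$(k-1)q(\mu_k)=1$. Since $c_k'=g(\mu_k)$, we have
\begin{equation}
  \label{eq:threshold}
  (k-1)q(\lambda)>1\quad\Longleftrightarrow\quad g(\lambda)<c_k'.
\end{equation}

\begin{thm}
  \label{thm:limit}
  Suppose that $c\to C\in[k,\infty)$. Define $\lambda$ by
  $g(\lambda)=C$, put $q=q(\lambda)$, and let $\rho$ be the smallest
  root in $[0,1]$ of $\rho=1-q+q\rho^{k-1}$. Then $W=W(G(k,n,m))$
  satisfies, for each $h(n)\to\infty$,
  \begin{equation}
    \label{eq:limit}
    \PP(W=n)\to1-\rho^2
    \qquad\text{and}\qquad
    \PP(h(n)\leq W<n)\to0 .
  \end{equation}
\end{thm}

The number $\rho$ is the extinction probability of a Galton--Watson
process in which an individual has $k-1$ children with probability $q$
and none otherwise. Thus $\rho<1$ exactly when $(k-1)q>1$
(see~\cite[Chapter~I]{AN}), which by~\eqref{eq:threshold} means $C<c_k'$.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:limit}]
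  In each part $c$ is bounded, so a counterexample would contain a
  subsequence that is still a counterexample and on which $c$ converges.
  We may therefore assume that $c\to C$. In (i) we have $q=1$ and
  $\rho=0$. In (ii) we have $\rho<1$. In (iii) we have $\rho=1$, and
  $h(n)\to\infty$ because $\psi$ is bounded. Each claim now follows
  from~\eqref{eq:limit}.
\end{proof}

In particular, the conclusion of (iii) holds for every $h(n)\to\infty$
whenever $c$ is bounded and $\liminf c\geq c_k'$. The rest of the paper
proves Theorem~\ref{thm:limit}. From now on $c\to C$, and $\lambda$,
$\pi_j$, $q$ and $\rho$ are the constants determined by $C$.

\subsection{Random multigraphs and their degrees}

Let $\ds=(d_1,\dots,d_n)$ be nonnegative integers with sum $2m$. The
\emph{pairing model} $G^*(\ds)$ has a bin of $d_v$ points for each vertex
$v$, and its edges are given by a uniformly random perfect matching of
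the $2m$ points. If $m\to\infty$ and $\max_v d_v=o(\sqrt m)$, then
\begin{equation}
  \label{eq:simple}
  \PP(G^*(\ds)\text{ is simple})=e^{-\Lambda-\Lambda^2}+o(1),
  \qquad\text{where }\Lambda=\frac1{2m}\sum_v\binom{d_v}2;
\end{equation}
see~\cite[Corollary~1.5]{Janson}.

In the \emph{allocation model} we choose $a\colon[2m]\to[n]$ uniformly
among the maps that take every value at least $k$ times, and join $a(i)$
to $a(m+i)$ for $i\in[m]$. Each simple graph of minimum degree at least
$k$ comes from $2^mm!$ maps, so conditioning on simplicity gives
$G(k,n,m)$. A degree sequence $\ds$ with sum $2m$ and minimum at least
$k$ has probability proportional to $\prod_v1/d_v!$. Conditioning on
$\ds$ gives $G^*(\ds)$, since it amounts to listing the points in a
uniformly random order.

For such a sequence, let $D_j$ be the number of entries equal to $j$,
and put
\[
  \Delta=\Delta(\ds)=\sum_{j\geq k}3^j\,\bigl|D_j/n-\pi_j\bigr| .
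\]
We call $\ds=\ds(n)$ \emph{typical} if $\Delta\to0$. In that case
$\sum_v3^{d_v}=O(n)$, so $\max_vd_v=O(\log n)$. Moreover
$kD_k/(2m)\to q$, and $\Lambda$ converges to a finite limit that depends
only on $k$ and $C$.

It is well known that the degrees of a random $k$-core are
asymptotically truncated Poisson (see~\cite{CW}). Here is a direct proof
of the form we need.

\begin{lem}
  \label{lem:degrees}
  In the allocation model, $\Delta\to0$ in probability.
\end{lem}

\begin{proof}
  We first show that $D_j/n\to\pi_j$ in probability for each $j$. If
  $C=k$, this holds because at most $2m-kn=o(n)$ degrees exceed $k$. If
  $C>k$, let $Y_1,\dots,Y_n$ be independent with distribution $(\pi_j)$.
  Then $\ds$ is distributed as $(Y_v)$ conditioned on the event $\Sigma$
  that $\sum_vY_v=2m$. Fix $\eta\in(0,1)$ and an integer $J>C$, and put
  $r=\lceil\eta n\rceil$. By the law of large numbers, a.a.s.\
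  $2m-\sum_{v>r}Y_v$ lies between $kr$ and $Jr$, in which case it is a
  sum of $r$ integers from $\{k,\dots,J\}$. So
  $\PP(\Sigma)\geq(1-o(1))(\min_{k\leq j\leq J}\pi_j)^r$. As $\eta$ is
  arbitrary, $\PP(\Sigma)=e^{-o(n)}$. By Chernoff's bound, the
  proportion of the $Y_v$ equal to $j$ deviates from $\pi_j$ by a fixed
  amount with probability $e^{-\Omega(n)}$, and this remains true given
  $\Sigma$.

  Next let $j\geq k$. From a map with $d_1=j+1$ we get one with $d_1=j$
  by sending an element of $a^{-1}(1)$ to another vertex. This can be
  done in $(j+1)(n-1)$ ways and undone in at most $2m$ ways. With
  $M=\sup_{n\geq2}2m/(n-1)$, it follows that
  $\PP(d_1=j+1)\leq\frac{M}{j+1}\PP(d_1=j)$. Hence
  $\EE D_j/n=\PP(d_1=j)\leq k!\,M^{j-k}/j!$, and dominated convergence
  gives $\EE\Delta\to0$.
\end{proof}

\section{The deletion procedure and its random walk}

Let $\ds$ have minimum at least $k$. We expose the matching of
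$G^*(\ds)$ one pair at a time. A point is \emph{free} until its pair is
exposed, and a free point is \emph{light} if its bin contains fewer than
$k$ free points.

\medskip
\noindent\textbf{Deletion procedure.} For $t=1,\dots,m$:
\begin{itemize}
\item Choose $x_t$ uniformly among the light points, or among all free
  points if none is light.
\item Expose its partner $y_t$, which is uniform among the other
  $2(m-t)+1$ free points.
\end{itemize}

The first pair is a uniformly random edge $e$. Let $\tau\in[m]$ be the
first step after which no point is light. Each of the steps
$2,\dots,\tau$ deletes an edge at a vertex of current degree less than
$k$, and after step $\tau$ every degree is $0$ or at least $k$. So the
$k$-core of $G^*(\ds)-e$ is formed by the last $m-\tau$ pairs. Every
vertex outside it has at least $k$ points in the first $\tau$ pairs.
Thus $W=W(G^*(\ds))$ satisfies
\begin{equation}
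  \label{eq:Wtau}
  W\leq\tau,\qquad\text{and}\qquad W=n\iff\tau=m .
\end{equation}

Let $Z_0,Z_1,\dots$ be independent, each equal to $k-1$ with probability
$q$ and to $0$ otherwise. Define
\[
  L_i=2+\sum_{\ell=0}^i(Z_\ell-1),
  \qquad T=\inf\{i: L_i=0\}\geq1 .
\]
This is the walk that explores, one individual at a time, our
Galton--Watson process started from two ancestors. Therefore
$\PP(T<\infty)=\rho^2$.

\begin{lem}
  \label{lem:start}
  If $\ds$ is typical and $t$ is fixed, then $\PP(\tau>t)\to\PP(T>t)$.
\end{lem}

\begin{proof}
  Put $y_0=x_1$. Let $Z_i'=k-1$ if the bin of $y_i$ originally has $k$
  points, and $Z_i'=0$ otherwise. Given the earlier choices, each of
  $y_0,\dots,y_t$ is uniform on a set that omits at most $2t$ points.
  Since $kD_k/(2m)\to q$, the vector $(Z_0',\dots,Z_t')$ converges in
  distribution to $(Z_0,\dots,Z_t)$. Since $\max_vd_v=o(m)$, a.a.s.\
  $y_0,\dots,y_t$ lie in distinct bins.

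  Suppose that they do, and consider the steps up to $\min\{t,\tau\}$.
  Each $x_i$ with $i\geq2$ is light, so by induction it lies in the bin
  of an earlier $y_\ell$. Hence $y_i$ is the first point to leave its
  bin, and its removal creates $Z_i'$ light points. Every step but the
  first uses up one light point. The number of light points after step
  $i$ is therefore
  $\sum_{\ell=0}^iZ_\ell'-(i-1)=2+\sum_{\ell=0}^i(Z_\ell'-1)$, and the
  lemma follows.
\end{proof}

\section{No cascades of intermediate size}

In this section we show that the procedure either stops within a bounded
number of steps or deletes everything.

\begin{prop}
  \label{prop:gap}
  If $\ds$ is typical, then
  $\displaystyle\lim_{t\to\infty}\limsup_{n\to\infty}\PP(t<\tau<m)=0$.
\end{prop}

If $C\geq c_k'$, then $T$ is almost surely finite and this follows from
Lemma~\ref{lem:start}. For $C<c_k'$ we bound the probability of each
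value of $\tau$.

\subsection{A bound for each size of the new $k$-core}

Keep each point independently with probability $p$, and let $H(p)$ be
the number of kept points lying in bins that keep at least $k$ points.

\begin{lem}
  \label{lem:key}
  For every $\ds$ with minimum at least $k$, every integer $0\leq s<m$
  and every $p\in[0,1]$,
  \[
    \PP(\tau=m-s)\leq
    \PP\bigl(\Bin(m,p^2)\leq s\bigr)+\PP\bigl(H(p)\geq2s\bigr).
  \]
\end{lem}

\begin{proof}
  Give the points independent uniform labels in $[0,1]$, and keep those
  with label at most $p$. In step $i$, choose $x_i$ as before, and take
  $y_i$ to be the point with the largest label among the other free
  points. Call this label $u_i$, and put $u_0=1$. By induction, given
  $(x_\ell,y_\ell,u_\ell)_{\ell\leq i}$, the labels of the points still
  free are independent and uniform in $[0,u_i]$. So each $y_i$ is a
  uniform choice, as the procedure requires. Also, the ratios
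  $u_i/u_{i-1}$ are independent, and the $i$th is distributed as the
  maximum of $2(m-i)+1$ independent uniform variables in $[0,1]$.

  Let $t=m-s$. If $\tau=t$ and $u_t\leq p$, then the $2s$ points that
  are free after step $t$ are all kept, and none of them is light. In
  that case $H(p)\geq2s$.

  It remains to bound $\PP(u_t>p)$. Let $v_1>\dots>v_m$ be the order
  statistics of $m$ independent uniform variables in $[0,1]$, and put
  $v_0=1$. The ratios $v_i/v_{i-1}$ are independent as well, and for
  $z\in[0,1]$,
  \[
    \PP(v_i/v_{i-1}\leq z)=z^{m-i+1}\leq z^{m-i+1/2}
    =\PP(u_i^2/u_{i-1}^2\leq z).
  \]
  Hence $v_t$ stochastically dominates $u_t^2$, and
  $\PP(u_t>p)\leq\PP(v_t>p^2)=\PP(\Bin(m,p^2)\leq s)$.
\end{proof}

\subsection{The case $k\leq C<c_k'$}

Here the mean of $H(p)$ lies below $2mp^2$, so the two terms in
Lemma~\ref{lem:key} can be made small together. Both this gap and the
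variances are measured by
\[
  w=w(p)=\min\{p^2,1-p^2\}.
\]
A bin of size $j\geq k$ contributes $X_j=B\,\mathbf 1_{\{B\geq k\}}$ to
$H(p)$, where $B\sim\Bin(j,p)$. Its mean $b_j$ satisfies
\[
  0\leq b_j\leq\EE[B(B-1)]\leq j^2p^2,
  \qquad
  0\leq j-b_j\leq j\,\PP(B<j)\leq j^2(1-p^2).
\]
The outer bounds also hold with $jp^2$ in place of $b_j$. Using this and
$0\leq X_j\leq j$, we get
\begin{equation}
  \label{eq:bin}
  |b_j-jp^2|\leq j^2w,
  \qquad
  \Var X_j\leq b_j(j-b_j)\leq j^3w .
\end{equation}

\begin{lem}
  \label{lem:mean}
  If $C<c_k'$ and $\ds$ is typical, then there is a constant
  $\delta\in(0,1)$ such that, for all large $n$,
  \[
    \EE H(p)\leq2m(p^2-2\delta w)\qquad\text{for every }p\in[0,1].
  \]
\end{lem}

\begin{proof}
  Put $R=(k-1)q$, so that $R>1$ by~\eqref{eq:threshold}. Suppose first
  that $\lambda>0$. A bin with $\Po(\lambda)$ points keeps
  $\Po(\lambda p)$ of them, so its mean contribution is
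  $\lambda p\,Q(\lambda p)$. Bins with fewer than $k$ points contribute
  nothing. Dividing by $\PP(\Po(\lambda)\geq k)=\lambda Q(\lambda)/C$, we
  obtain
  \[
    \sum_{j\geq k}\pi_jb_j=Cp\,\frac{Q(\lambda p)}{Q(\lambda)}
    \leq Cp^{1+R}.
  \]
  The inequality holds because $(\log Q)'(x)\geq R/x$ for
  $0<x\leq\lambda$, by~\eqref{eq:logder} and the monotonicity of $q(x)$.
  If $\lambda=0$, the sum is $kp^k=Cp^{1+R}$, so the same bound holds.

  Let $\alpha=\min\{1,(R-1)/2\}$. By Bernoulli's inequality,
  \[
    p^{1+R}\leq p^2(p^2)^\alpha\leq p^2-\alpha p^2(1-p^2)
    \leq p^2-\alpha w/2 .
  \]
  Together with~\eqref{eq:bin} and $\sum_jj\pi_j=C$, this gives
  \begin{align*}
    \EE H(p)-2mp^2&=\sum_jD_j(b_j-jp^2)\\
    &\leq n\sum_j\pi_j(b_j-jp^2)+\Delta nw
    \leq-(\alpha C/2-\Delta)\,nw .
  \end{align*}
  Since $Cn/2\sim m$ and $\Delta\to0$, we can take $\delta=\alpha/5$.
\end{proof}

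\begin{proof}[Proof of Proposition~\ref{prop:gap} for $C<c_k'$]
  Let $n$ be large and $0<s<m$. By continuity there is a $p\in(0,1)$ with
  $s=m(p^2-\delta w)$. For this $p$,
  \[
    \EE\Bin(m,p^2)=s+\delta mw,
    \qquad
    \EE H(p)\leq2s-2\delta mw .
  \]
  So each of the two events on the right of Lemma~\ref{lem:key} requires
  a deviation of at least $\delta mw$ from the mean. Also $s\leq mp^2$
  and $m-s\leq2m(1-p^2)$, so $mw\geq\frac12\min\{s,m-s\}$.

  We apply Chernoff's method. Let $|\theta|\leq1$. If $0\leq X\leq j$,
  then $e^y\leq1+y+y^2e^{|y|}$ gives
  $\EE e^{\theta(X-\EE X)}\leq\exp(\theta^2e^j\Var X)$. Let $V$ be either
  $H(p)$ or $\Bin(m,p^2)$, and multiply this bound over its independent
  summands. Using~\eqref{eq:bin} and $\sum_vd_v^3e^{d_v}=O(m)$ in the
  first case, and $p^2(1-p^2)\leq w$ in the second, we get
  \[
    \EE e^{\theta(V-\EE V)}\leq\exp(A\theta^2mw)
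  \]
  for a constant $A\geq1$ independent of $n$ and $p$. By Markov's
  inequality with $\theta=\pm\delta/(2A)$, each of the two events has
  probability at most $\exp(-\delta^2mw/(4A))$. Hence, with
  $\beta=\delta^2/(8A)$,
  \begin{equation}
    \label{eq:exp}
    \PP(\tau=m-s)\leq2e^{-\beta\min\{s,m-s\}}\qquad(0<s<m).
  \end{equation}

  For fixed $s\geq1$, apply Lemma~\ref{lem:key} with $p=m^{-2/5}$
  instead. Then $mp^2\to\infty$, so the first term tends to $0$. Since
  $k\geq3$, we have $b_j\leq\EE[B(B-1)(B-2)]\leq j^3p^3$. Thus
  $\EE H(p)=O(mp^3)=o(1)$, and the second term tends to $0$ too. Using
  this for $1\leq s\leq t$ and~\eqref{eq:exp} for $t<s<m-t$, we conclude
  that
  \[
    \limsup_{n\to\infty}\PP(t<\tau<m)\leq4\sum_{i>t}e^{-\beta i},
  \]
  which tends to $0$ as $t\to\infty$.
\end{proof}

\section{Passing to simple graphs}

Let $\ds$ be typical, and let $\Scal$ be the event that $G^*(\ds)$ is
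simple. By~\eqref{eq:simple}, $\PP(\Scal)$ tends to a constant
$\sigma>0$ that depends only on $k$ and $C$.

\begin{lem}
  \label{lem:indep}
  For each fixed $t$, we have $\PP(\tau>t\mid\Scal)\to\PP(T>t)$.
\end{lem}

\begin{proof}
  Let $\Scal_t\supseteq\Scal$ be the event that the last $m-t$ pairs form
  a simple graph. Given the first $t$ steps, these pairs follow the
  pairing model on the remaining points. Removing $2t$ points changes
  $\Lambda$ by $O((\log n)/n)$. So by~\eqref{eq:simple} the conditional
  probability of $\Scal_t$ is $\sigma+o(1)$, uniformly over the outcomes
  of the first $t$ steps. In particular
  $\PP(\Scal_t\setminus\Scal)=\PP(\Scal_t)-\PP(\Scal)\to0$. The first $t$
  steps determine whether $\tau>t$, and therefore
  \[
    \PP(\{\tau>t\}\cap\Scal)=\PP(\{\tau>t\}\cap\Scal_t)+o(1)
    =\sigma\,\PP(\tau>t)+o(1).
  \]
  Now divide by $\PP(\Scal)$ and apply Lemma~\ref{lem:start}.
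\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  First consider $W=W(G^*(\ds))$ with $\ds$ typical. For fixed $t$ and
  large $n$, \eqref{eq:Wtau} gives
  \begin{align*}
    \PP(W=n\mid\Scal)&=\PP(\tau>t\mid\Scal)-\PP(t<\tau<m\mid\Scal),\\
    \PP(h(n)\leq W<n\mid\Scal)&\leq\PP(t<\tau<m\mid\Scal).
  \end{align*}
  Since $\sigma>0$, Proposition~\ref{prop:gap} remains true conditionally
  on $\Scal$. Let $n\to\infty$ and then $t\to\infty$. By
  Lemma~\ref{lem:indep}, the two left-hand sides tend to
  $\PP(T=\infty)=1-\rho^2$ and to $0$, respectively.

  By Lemma~\ref{lem:degrees}, there are $\eta_n\to0$ such that a.a.s.\
  $\Delta\leq\eta_n$ in the allocation model. The two limits just proved,
  and the limit $\PP(\Scal)\to\sigma$, hold along every typical sequence.
  They therefore hold uniformly over all $\ds$ with
  $\Delta(\ds)\leq\eta_n$. Averaging over $\ds$, we see that they hold in
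  the allocation model. That model conditioned on simplicity is
  $G(k,n,m)$, which proves~\eqref{eq:limit}.
\end{proof}

\end{document}
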